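\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\bd}{\partial\Omega}

\title{Compactness in the Toeplitz algebra of a plane domain\\ and uniform perfectness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\T$ be the closed algebra generated by the Toeplitz operators with Carleson measure symbols on the Bergman space of a plane domain $\Omega$. We show that the compact operators are exactly the members of $\T$ whose Berezin transform vanishes at the boundary if and only if $\Omega$ is uniformly perfect. We also construct a disc with round holes on which a Toeplitz operator whose symbol is an indicator function is not compact, although its Berezin transform vanishes at the boundary.
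\end{abstract}

\section{Introduction and preliminaries}

Let $\Omega\subset\C$ be a domain and let $m$ be area measure. The Bergman space $A^2=A^2(\Omega)$ consists of the holomorphic functions in $L^2=L^2(\Omega,dm)$. We always assume that $A^2\ne\{0\}$. Write $P$ for the orthogonal projection of $L^2$ onto $A^2$, $K_z$ for the reproducing kernel at $z$, and
\[
K(z)=\|K_z\|^2,\qquad k_z=K_z/\sqrt{K(z)},\qquad \delta(z)=\dist(z,\bd).
\]
Since a zero of a function in $A^2$ can be divided out, $K(z)>0$ at every point. The Berezin transform of a bounded operator $A$ on $A^2$ is
\[
\widetilde A(z)=\langle Ak_z,k_z\rangle .
\]
The notation $z\to\bd$ means that $z$ leaves every compact subset of $\Omega$, and $\widetilde A$ \emph{vanishes at the boundary} if $\widetilde A(z)\to0$ as $z\to\bd$.

A complex Radon measure $\mu$ on $\Omega$ will be called a \emph{Carleson symbol} if
\[
\|\mu\|_*:=\sup\Big\{\int_\Omega|f|^2\,d|\mu| : f\in A^2,\ \|f\|\le1\Big\}<\infty .
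\]
It defines a bounded Toeplitz operator $T_\mu$ by $\langle T_\mu f,g\rangle=\int f\overline g\,d\mu$. A function $\varphi$ is identified with the measure $\varphi\,dm$, so that $T_\varphi f=P(\varphi f)$ when $\varphi$ is bounded. Let $\T$ be the norm closed algebra generated by all the operators $T_\mu$, and let $\T_b$ be the one generated by $\{T_\varphi:\varphi\in L^\infty\}$.

On the unit disc $\D$, Axler and Zheng \cite{AZ} proved that a finite sum of finite products of Toeplitz operators with bounded symbols is compact precisely when its Berezin transform vanishes at the boundary. Engli\v s \cite{E} obtained this on bounded symmetric domains. On the ball, Su\'arez \cite{S} showed that $\T=\T_b$ and extended the criterion to the whole algebra (see also \cite{MSW,MW}). Bauer and Isralowitz \cite{BI} did the same for the Fock space. Xia \cite{X} then proved that on the ball the Toeplitz operators themselves are norm dense in $\T_b$. Strongly pseudoconvex domains were treated by Wang and Xia \cite{WX}, and continuous symbols on further pseudoconvex domains in \cite{CS}.

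This leaves the problem of deciding on which domains such theorems are true, and it has been open even in one variable. Simply connected domains reduce to the disc. Raimondo \cite{R} proved the Axler--Zheng theorem on smoothly bounded multiply connected domains, and $C^2$ plane domains are covered by recent work of Ma and Zhang \cite{MZ}. For positive symbols, the criterion holds on bounded domains with bounded intrinsic geometry \cite{COT}. In the negative direction, Looi \cite{L} found counterexamples on the disc with integrable symbols, which are necessarily not Carleson symbols. Li and Wang \cite{LW} found a radial weight for which the criterion fails for a product of two Toeplitz operators with bounded symbols.

We will solve the problem for the algebra $\T$ on all plane domains. Let $D(z,r)$ denote the open Euclidean disc. An annulus $\{r<|z-z_0|<R\}\subset\Omega$ is \emph{separating} if $\overline{D(z_0,r)}\not\subset\Omega$. The domain $\Omega$ is \emph{uniformly perfect} if the ratios $R/r$ of its separating annuli are bounded. Such a domain can be infinitely connected; an example is $D(0,2)$ with the middle thirds Cantor set removed. Our main result is the following.

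\begin{theorem}\label{main}
For a domain $\Omega\subset\C$ with $A^2\neq\{0\}$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Omega$ is uniformly perfect.
\item[(b)] A bounded operator $A$ on $A^2$ is compact if and only if $A\in\T$ and $\widetilde A$ vanishes at the boundary.
\item[(c)] For all real Carleson symbols $\varphi,\psi\in C^\infty(\Omega)$, the product $T_\varphi T_\psi$ is compact if and only if its Berezin transform vanishes at the boundary.
\item[(d)] $k_z\to0$ weakly as $z\to\bd$, and $\{T_\mu:\|\mu\|_*<\infty\}$ is norm dense in $\T$.
\item[(e)] $k_z\to0$ weakly as $z\to\bd$, and $\{T_\varphi:\varphi\in L^\infty\}$ is norm dense in $\T$.
\end{itemize}
In particular, $\T=\T_b$ when these conditions hold.
\end{theorem}

The symbols that we use to prove necessity in Theorem \ref{main} need not be bounded, and we do not characterize the domains on which the criterion holds for $\T_b$ alone. However, the next result shows that the criterion can fail for one bounded positive symbol, even if the ratios $R/r$ grow arbitrarily slowly. We know of no earlier example, on an unweighted Bergman space, of a noncompact Toeplitz operator with bounded symbol whose Berezin transform vanishes at the boundary.

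\begin{theorem}\label{example}
Let $\omega:(0,\infty)\to[2,\infty)$ satisfy $\omega(t)\to\infty$ as $t\to0$. There are a domain $\Omega$, obtained from $\D$ by removing disjoint closed discs that accumulate only at $1$, and an open set $U\subset\Omega$, such that
\begin{itemize}
\item[(a)] every separating annulus satisfies $R/r\le\omega(R)$;
\item[(b)] $k_z\to0$ weakly as $z\to\bd$;
\item[(c)] the Berezin transform of $T_{1_U}$ vanishes at the boundary, but $T_{1_U}$ is not compact.
\end{itemize}
\end{theorem}

For sufficiency in Theorem \ref{main} we smooth the Carleson symbols and then approximate an operator by a sum of local truncations, following the scheme of \cite{S,BI}. The truncation error is controlled by Hardy's inequality, so neither a group action nor off-diagonal kernel estimates are needed. For necessity we show that on a long annulus, multiplication by $z/(z-a)$ is nearly self-adjoint on the functions that vanish at a suitable point $a$. This yields two unit vectors that lie in the span of three kernels and whose product is small against every Carleson measure.

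The paper is arranged as follows. Sections 2 and 3 deal with uniformly perfect domains: the first shows that $\T=\T_b$, and the second contains the approximation results. Section 4 treats long annuli, and Section 5 treats periodically perforated domains. Both theorems are proved in Section 6, and Section 7 contains a consequence for Carleson measures and some open problems.

We end this section with some notation and the known facts that we will use. The letters $C$ and $c$ denote positive constants that can vary from line to line. We write $x\otimes y=\langle\cdot,y\rangle x$, and $\varepsilon_z$ for the unit point mass at $z$, so that $T_{\varepsilon_z}=K_z\otimes K_z$. Let $\lambda|dz|$ be the hyperbolic metric of $\Omega$, normalized by $\lambda=(1-|z|^2)^{-1}$ on $\D$, and let $B(z,R)$ be its closed balls.

\begin{lemma}\label{known}
If $\Omega$ is uniformly perfect, then there is $c>0$ such that
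\begin{itemize}
\item[(a)] $c/\delta\le\lambda\le1/\delta$;
\item[(b)] $c\int_\Omega|u|^2\delta^{-2}\,dm\le\int_\Omega|\nabla u|^2\,dm$ for all $u\in C_c^\infty(\Omega)$;
\item[(c)] $c\,\delta^{-2}\le K\le\pi^{-1}\delta^{-2}$.
\end{itemize}
\end{lemma}

Part (a) is due to Beardon and Pommerenke \cite{BP}. Part (b) combines results of Ancona \cite{A} and Pommerenke \cite{P}; see also \cite{KS}. Part (c) is due to Chen \cite{C}.

\section{Carleson measures on uniformly perfect domains}

In this section and the next, $\Omega$ is uniformly perfect. We first record some consequences of Lemma \ref{known}(a). We have $|\nabla\log\delta|\le\lambda/c$ almost everywhere, and the hyperbolic area of $B(z,R)$ is at most that of a ball of radius $R$ in $\D$. Therefore
\begin{equation}\label{geom}
C_R^{-1}\delta(z)\le\delta(w)\le C_R\delta(z)\quad(w\in B(z,R)),\qquad m(B(z,R))\le C_R\delta(z)^2 .
\end{equation}
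Also $D(z,\delta(z)/2)\subset B(z,1)$. For $f\in A^2$ let $f_R^*(z)=\sup_{B(z,R)}|f|$. The mean value inequality gives $f_R^*(z)^2\le C_R\delta(z)^{-2}\int_{B(z,R+1)}|f|^2dm$, so by \eqref{geom} and Fubini's theorem,
\begin{equation}\label{max}
\|f_R^*\|_{L^2}\le C_R\|f\| .
\end{equation}

\begin{lemma}\label{weak}
We have $k_z\to0$ weakly as $z\to\bd$.
\end{lemma}

\begin{proof}
By Lemma \ref{known}(c), $|\langle f,k_z\rangle|\le C\delta(z)|f(z)|\le C\|f\|_{L^2(B(z,1))}$. The hyperbolic metric is complete, so $B(z,1)$ eventually misses any given compact set.
\end{proof}

The next lemma corresponds to Theorem 3.7 of \cite{BI}, where the smoothing is done by the heat transform.

\begin{lemma}\label{smooth}
If $\mu$ is a Carleson symbol, then $T_\mu$ is a norm limit of Toeplitz operators with bounded symbols. Hence $\T=\T_b$.
\end{lemma}

\begin{proof}
We have $k_z(z)\ge c/\delta(z)$, while the Cauchy estimates give $|k_z'|\le C\delta(z)^{-2}$ on $D(z,\delta(z)/2)$. So there is $c_0\in(0,1/2)$ such that $|k_z|\ge c/\delta(z)$ on $D(z,c_0\delta(z))$, and consequently
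\begin{equation}\label{carl}
|\mu|\big(D(z,c_0\delta(z))\big)\le C\|\mu\|_*\,\delta(z)^2 .
\end{equation}
Let $D_w=D(w,c_0\delta(w)/2)$. If $z\in D_w$, then $\frac45\delta(z)\le\delta(w)\le\frac43\delta(z)$ and $w\in D(z,c_0\delta(z))$. Thus \eqref{carl} shows that for $0<t<c_0/4$ the function
\[
\varphi_t(z)=\int_\Omega\frac{1_{D(w,t\delta(w))}(z)}{\pi t^2\delta(w)^2}\,d\mu(w)
\]
is bounded. Together with Fubini's theorem it also shows that
\begin{equation}\label{fub}
\int_\Omega\delta(w)^{-2}\|f\|_{L^2(D_w)}^2\,d|\mu|(w)\le C\|\mu\|_*\|f\|^2 .
\end{equation}
For $f,g\in A^2$, the Cauchy estimates imply that the average of $f\overline g$ over $D(w,t\delta(w))$ differs from $f(w)\overline{g(w)}$ by at most $Ct\,\delta(w)^{-2}\|f\|_{L^2(D_w)}\|g\|_{L^2(D_w)}$. Integrating against $|\mu|$ and using \eqref{fub}, we get $\|T_{\varphi_t}-T_\mu\|\le Ct\|\mu\|_*$.
\end{proof}

We will use Hardy's inequality in the following standard dual form.

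\begin{lemma}\label{dbar}
If $F\in L^2$ and $\delta\,\db F\in L^2$, then $\|(I-P)F\|\le C\|\delta\,\db F\|$.
\end{lemma}

\begin{proof}
By Weyl's lemma, the functions $\partial u$ with $u\in C_c^\infty(\Omega)$ are dense in $L^2\ominus A^2$. For such $u$ we have $\|\nabla u\|=2\|\partial u\|$, so Lemma \ref{known}(b) gives
\[
|\langle F,\partial u\rangle|=|\langle\db F,u\rangle|\le\|\delta\,\db F\|\,\|u/\delta\|\le C\|\delta\,\db F\|\,\|\partial u\|. \qedhere
\]
\end{proof}

\section{Approximation results for Bergman space operators}

We now approximate the members of $\T$ by sums of truncations to sets of bounded hyperbolic diameter. Slowly varying partitions of unity are used for this purpose in the theory of band-dominated operators \cite{RRS}. Ours is built from the function $\delta$ and a family of Euclidean grids.

\begin{lemma}\label{partition}
For each $N\ge1$ there are $R=R(N)$ and countably many Lipschitz functions $\chi_j\ge0$ whose supports $S_j$ are compact subsets of $\Omega$ of hyperbolic diameter at most $R$, such that
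\[
\sum_j\chi_j^2=1,\qquad \sum_j|\nabla\chi_j|^2\le\frac{C}{N^2\delta^2}\quad\text{a.e. in }\Omega .
\]
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\gamma(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\gamma(t)=0$ otherwise. Then $\sum_{k\in\Z}\gamma(t-k)^2=1$ and $\sum_k\gamma'(t-k)^2=\pi^2/4$ almost everywhere. For $k,l_1,l_2\in\Z$ put $s_k=Ne^{(k+1)N}$, and consider the functions
\[
\chi(z)=\gamma\Big(\frac{\log\delta(z)}N-k\Big)\gamma\Big(\frac x{s_k}-l_1\Big)\gamma\Big(\frac y{s_k}-l_2\Big),\qquad z=x+iy\in\Omega .
\]
Their squares sum to $1$. Where the first factor is nonzero we have $1/s_k\le1/(N\delta)$, so this family satisfies the gradient bound. Now replace each $\chi$ by the functions $\chi1_S$, where $S$ runs through the components of the open set $\{\chi>0\}$. Since $\chi=0$ on $\partial S$, the function $\chi1_S$ is Lipschitz with gradient $1_S\nabla\chi$. Thus both sums are unchanged.

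It remains to bound the diameter of $S$. This set lies in a square of side $2s_k$, and $\delta>t:=e^{(k-1)N}$ on it. So $S$ is covered by at most $CN^2e^{4N}$ open discs of radius $t/4$ with centers in $S$. Each of them has hyperbolic diameter less than $1$, because $\lambda\le1/\delta$. As $S$ is connected, its hyperbolic diameter is at most $CN^2e^{4N}$.
\end{proof}

From now on an operator on $A^2$ is extended by zero on $L^2\ominus A^2$, and $\chi_j$ also denotes multiplication by $\chi_j$.

\begin{lemma}\label{trunc}
If $A\in\T$, then $\|A-\sum_j\chi_jA\chi_j\|_{L^2\to L^2}\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Define an isometry $V=V_N:L^2\to\ell^2(L^2)$ by $VF=(\chi_jF)_j$. For an operator $X$ on $L^2$, let $\widehat X$ act as $X$ in every coordinate. The bounded operators $X$ with $\|VX-\widehat XV\|\to0$ as $N\to\infty$ form a norm closed algebra, which contains all bounded multiplication operators.

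We claim that it contains $P$. For $f\in A^2$, Lemmas \ref{dbar} and \ref{partition} give
\[
\sum_j\|(I-P)\chi_jf\|^2\le C\sum_j\|\delta f\,\db\chi_j\|^2\le CN^{-2}\|f\|^2 .
\]
For a finite family $f_j\in A^2$, they give
\[
\Big\|(I-P)\sum_j\chi_jf_j\Big\|^2\le C\Big\|\delta\sum_jf_j\,\db\chi_j\Big\|^2\le CN^{-2}\sum_j\|f_j\|^2 .
\]
So $(I-\widehat P)VP$ and the adjoint of $\widehat PV(I-P)$ have norm at most $C/N$. The claim follows, because $VP-\widehat PV=(I-\widehat P)VP-\widehat PV(I-P)$.

By Lemma \ref{smooth}, the algebra therefore contains $\T$. Finally, $A-\sum_j\chi_jA\chi_j=V^*(VA-\widehat AV)$.
\end{proof}

Next we need a uniform version of the fact that a sesquiholomorphic function is determined by its values on the diagonal. Here $\|\tau\|$ denotes the total variation of a measure $\tau$.

\begin{lemma}\label{polar}
Given $R,\epsilon>0$, there is $C(R,\epsilon)$ with the following property. For every $a\in\Omega$ and every complex measure $\tau$ on $B(a,R)^2$, there is a complex measure $\sigma$ on $B(a,R)$ such that $\|\sigma\|\le C(R,\epsilon)\|\tau\|$ and
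\[
\Big|\int\Phi\,d\tau-\int\Phi(z,z)\,d\sigma(z)\Big|\le\epsilon\|\tau\|\sup_{B(a,R+1)^2}|\Phi|
\]
for all $\Phi$ on $\Omega\times\Omega$ that are holomorphic in the first variable and antiholomorphic in the second.
\end{lemma}

\begin{proof}
Let $\kappa:\D\to\Omega$ be a universal covering with $\kappa(0)=a$. It maps the closed discs about $0$ of radii $r=\tanh R$ and $r'=\tanh(R+1)$ onto $B(a,R)$ and $B(a,R+1)$. Using a Borel section, lift $\tau$ to a measure $\tau'$ on $\overline{D(0,r)}{}^2$ with the same total variation. We may assume that the supremum in the statement is at most $1$. Then
\[
\Phi(\kappa(\zeta),\kappa(\eta))=\sum_{k,l\ge0}c_{kl}\zeta^k\overline\eta^{\,l},\qquad|c_{kl}|\le(r')^{-k-l}.
\]
Choose $L=L(R,\epsilon)$ so that the terms with $\max(k,l)>L$ contribute at most $\epsilon/2$ on $\overline{D(0,r)}{}^2$.

Put $\phi(\zeta)=\Phi(\kappa(\zeta),\kappa(\zeta))$, so that $k!\,l!\,c_{kl}=\partial^k\db^{\,l}\phi(0)$. For $t<r$, let $\theta_t\ge0$ be smooth, of integral $1$, and supported in $D(0,t)$. Set $\theta_{kl}=(-1)^{k+l}\partial^k\db^{\,l}\theta_t/(k!\,l!)$. Integration by parts and the Cauchy estimates give
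\[
\Big|c_{kl}-\int\phi\,\theta_{kl}\,dm\Big|\le C(R,L)\,t\qquad(k,l\le L).
\]
Fix $t$ so that $(L+1)^2C(R,L)t\le\epsilon/2$. Then we can take $\sigma$ to be the image under $\kappa$ of the measure $\sum_{k,l\le L}\big(\int\zeta^k\overline\eta^{\,l}d\tau'\big)\theta_{kl}\,dm$.
\end{proof}

\begin{theorem}\label{suff}
Let $\Omega$ be uniformly perfect and let $A\in\T$.
\begin{itemize}
\item[(a)] $A$ is a norm limit of Toeplitz operators with bounded symbols.
\item[(b)] If $\widetilde A$ vanishes at the boundary, then $A$ is compact.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $N$, take $\chi_j,S_j,R$ from Lemma \ref{partition}, and pick $a_j\in S_j$. By Lemma \ref{trunc}, it suffices to prove the two conclusions for $A_N=P(\sum_j\chi_jA\chi_j)P$. On compactly supported functions, $A$ is the integral operator with kernel $A(z,w)=\langle AK_w,K_z\rangle$, and
\begin{equation}\label{ker}
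|A(z,w)|\le\frac{\|A\|}{\pi\delta(z)\delta(w)},\qquad A(z,z)=K(z)\widetilde A(z).
\end{equation}

(a) Let $d\tau_j(w,z)=\chi_j(z)A(z,w)\chi_j(w)\,dm(w)\,dm(z)$. For $f,g\in A^2$ we have
\[
\langle A_Nf,g\rangle=\sum_j\int f(w)\overline{g(z)}\,d\tau_j(w,z).
\]
By \eqref{geom}, \eqref{ker} and the Cauchy--Schwarz inequality, $\|\tau_j\|\le C_R\|A\|\int\chi_j^2\,dm$. Since $B(a_j,R+1)\subset B(z,2R+1)$ for $z\in S_j$, it follows from \eqref{max} that
\begin{equation}\label{sum}
\sum_j\|\tau_j\|\sup_{B(a_j,R+1)}|f|\sup_{B(a_j,R+1)}|g|\le C_R\|A\|\int f^*_{2R+1}\,g^*_{2R+1}\,dm\le C_R\|A\|\,\|f\|\,\|g\|.
\end{equation}
Let $\sigma_j$ be the measure that Lemma \ref{polar} assigns to $\tau_j$ and $\epsilon$. Taking $f=g$ in \eqref{sum}, we see that $\sum_j|\sigma_j|$ is a Carleson symbol. If $\sigma=\sum_j\sigma_j$, then \eqref{sum} also gives $\|A_N-T_\sigma\|\le C_R\|A\|\epsilon$. Since $\epsilon$ is arbitrary, Lemma \ref{smooth} finishes the proof of (a).

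(b) Let $\Theta(a)=\delta(a)^2\sup_{B(a,R)^2}|A(\cdot,\cdot)|$. Apply Lemma \ref{polar} to $\Phi=A(\cdot,\cdot)$, with $\tau$ a point mass. By \eqref{geom} and \eqref{ker},
\[
\Theta(a)\le C_R\Big(\epsilon\|A\|+C(R,\epsilon)\sup_{B(a,R)}|\widetilde A|\Big).
\]
Hence $\Theta(a)\to0$ as $a\to\bd$. Estimating by the Hilbert--Schmidt norm gives $\|1_{S_j}A1_{S_j}\|\le C_R\Theta(a_j)$. So for every $\eta>0$ there is a compact set $F\subset\Omega$ such that $\|1_{S_j}A1_{S_j}\|\le\eta$ whenever $a_j\notin F$. Because $\sum\chi_j^2=1$, we get
\[
\Big\|\sum_{a_j\notin F}\chi_jA\chi_j\Big\|\le\eta .
\]
The remaining sum $X=\sum_{a_j\in F}\chi_jA\chi_j$ is bounded, and $X=1_{F'}X$ for a compact set $F'\subset\Omega$. Since $P1_{F'}$ is Hilbert--Schmidt, $PXP$ is compact. Thus $A_N$ is compact.
\end{proof}

\section{Reproducing kernels on long annuli}

We now drop the assumption of uniform perfectness. The goal of this section is the following result.

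\begin{proposition}\label{pair}
Suppose that $k_z\to0$ weakly as $z\to\bd$ and that $\Omega$ is not uniformly perfect. For every $\epsilon>0$ there are points $a,p,q\in\Omega$ and unit vectors $u,v\in A^2$ orthogonal to $k_a$ such that
\begin{itemize}
\item[(a)] $\delta(a)^2K(a)\le\epsilon$;
\item[(b)] $k_p$ and $k_q$ are unimodular multiples of $(k_a+u)/\sqrt2$ and $(k_a+v)/\sqrt2$, respectively;
\item[(c)] $\int_\Omega|uv|\,d|\mu|\le\epsilon\|\mu\|_*$ for every Carleson symbol $\mu$.
\end{itemize}
\end{proposition}

These conclusions are invariant under complex affine changes of variable. We may therefore assume that $\{1/L<|z|<L\}$ is a separating annulus in $\Omega$, with $L$ as large as we please. Fix $\Lambda\ge4$ and put
\[
\eta=3/\Lambda,\qquad G=\{\Lambda^{-2}<|z|<\Lambda^2\}.
\]
The number $L>\Lambda^2$ will be chosen after $\Lambda$. The powers $z^n$, $n\in\Z$, are orthogonal on every annulus centered at $0$. Moreover, $\int_{1/t<|z|<t}|z^n|^2dm=2\pi\int_{-\log t}^{\log t}e^{2(n+1)s}ds$, and this quantity divided by $\log t$ is nondecreasing in $t$. Hence
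\begin{equation}\label{mass}
\int_G|f|^2\,dm\le\frac{2\log\Lambda}{\log L}\|f\|^2\qquad(f\in A^2).
\end{equation}

Let $\chi$ be the indicator function of $\{|z|>1\}$ and let $T=T_\chi$, so that $0\le T\le I$. For $1/\Lambda\le a\le\Lambda$, write
\[
\phi_a(z)=\frac z{z-a},\qquad H_a=\{f\in A^2:f(a)=0\},\qquad Q_a=I-k_a\otimes k_a .
\]
Thus $Q_a$ is the orthogonal projection of $A^2$ onto $H_a$.

\begin{lemma}\label{mult}
Let $L$ be large enough in terms of $\Lambda$. If $1/\Lambda\le a\le\Lambda$ and $f\in H_a$, then $\phi_af\in A^2$ and
\begin{equation}\label{mult1}
\|\phi_af-Tf\|\le\eta\|f\| .
\end{equation}
Consequently, for all $w\in\Omega\setminus\{a\}$,
\begin{equation}\label{mult2}
\big\|Q_a\big(T-\overline{\phi_a(w)}\big)k_w\big\|\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
Outside $G$ we have $|\phi_a-\chi|\le1/(\Lambda-1)\le2/\Lambda$. The disc $D=D(a,a/2)$ lies in $G$, and $|\phi_a|\le3$ outside $D$. Expanding $f$ in powers of $z-a$ gives
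\[
\int_D\Big|\frac{f(z)}{z-a}\Big|^2dm\le\frac2{(a/2)^2}\int_D|f|^2dm,
\]
so $\int_D|\phi_af|^2dm\le18\int_D|f|^2dm$. Therefore
\[
\|\phi_af-\chi f\|\le\frac2\Lambda\|f\|+6\|f\|_{L^2(G)} .
\]
By \eqref{mass}, this is at most $\eta\|f\|$ for large $L$. The function $\phi_af$ is holomorphic, so applying $P$ gives \eqref{mult1}. Pairing with $k_w$, we obtain $|\langle f,(T-\overline{\phi_a(w)})k_w\rangle|\le\eta\|f\|$ for all $f\in H_a$, which is \eqref{mult2}.
\end{proof}

We next find a kernel that is an approximate eigenvector of $T$.

\begin{lemma}\label{eigen}
With $L$ as in Lemma \ref{mult}, there is $a\in\{1/\Lambda,1\}$ such that $\|Q_aTk_a\|\le6\sqrt\eta$.
\end{lemma}

\begin{proof}
Let $a_1=1/\Lambda$, $a_2=1$ and $a_3=\Lambda$. If $i<j$, then $|\phi_{a_j}(a_i)|\le\eta$, so \eqref{mult2} gives
\begin{equation}\label{three}
\|Q_{a_j}Tk_{a_i}\|\le2\eta .
\end{equation}
If $\|Tk_{a_1}\|\le\sqrt\eta$, take $a=a_1$. Otherwise the unit vector $y=Tk_{a_1}/\|Tk_{a_1}\|$ satisfies $\|Q_{a_j}y\|\le2\sqrt\eta$ for $j=2,3$. Since $\|k_{a_j}\otimes k_{a_j}-y\otimes y\|=\|Q_{a_j}y\|$, we get $\|Q_{a_2}-Q_{a_3}\|\le4\sqrt\eta$. Now \eqref{three} with $i=2$ and $j=3$ shows that $\|Q_{a_2}Tk_{a_2}\|\le2\eta+4\sqrt\eta\le6\sqrt\eta$.
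\end{proof}

\begin{proof}[Proof of Proposition \ref{pair}]
Choose $\Lambda$ so large that $102\sqrt\eta\le\min(\epsilon,1)$, and take $a$ from Lemma \ref{eigen}. The annulus is separating, so $\delta(a)\le2a$. By the mean value inequality and \eqref{mass},
\[
\pi(a/2)^2K(a)\le\int_G|k_a|^2\,dm\le\frac{2\log\Lambda}{\log L}.
\]
So (a) holds if $L$ is large enough.

Let $T_0=Q_aTQ_a$, which is self-adjoint with spectrum in $[0,1]$. Since $Q_aTk_w=T_0Q_ak_w+\langle k_w,k_a\rangle Q_aTk_a$, we deduce from \eqref{mult2} and Lemma \ref{eigen} that
\begin{equation}\label{approx}
\big\|\big(T_0-\overline{\phi_a(w)}\big)Q_ak_w\big\|\le7\sqrt\eta\qquad(w\ne a).
\end{equation}
The numbers $\phi_a(4a)=4/3$ and $\phi_a(a/4)=-1/3$ are at distance $1/3$ from $[0,1]$. Hence $\|Q_ak_w\|\le21\sqrt\eta<1/\sqrt2$ for $w=4a$ and for $w=a/4$.

Consider the sets $\Omega_+=\Omega\cap\{|z|\ge4a\}$ and $\Omega_-=\Omega\cap\{|z|\le a/4\}$. Both are connected, since $\Omega$ is connected and contains the circles $|z|=4a$ and $|z|=a/4$. Neither is relatively compact in $\Omega$; for $\Omega_-$ this uses that the annulus is separating. As $\|Q_ak_w\|$ is continuous and tends to $1$ when $w\to\bd$, there are $p\in\Omega_+$ and $q\in\Omega_-$ with
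\[
\|Q_ak_p\|=\|Q_ak_q\|=1/\sqrt2 .
\]
This gives unit vectors $u,v\in H_a$ that satisfy (b).

To prove (c), note that \eqref{approx} and the self-adjointness of $T_0$ yield
\[
\|(T_0-\phi_a(p))u\|=\big\|\big(T_0-\overline{\phi_a(p)}\big)u\big\|\le10\sqrt\eta .
\]
Also $\|Tu-T_0u\|=|\langle u,Q_aTk_a\rangle|\le6\sqrt\eta$. Combining these bounds with \eqref{mult1}, and arguing in the same way for $v$, we find that the functions
\[
u_1=(\phi_a-\phi_a(p))u,\qquad v_1=(\phi_a-\phi_a(q))v
\]
belong to $A^2$ and have norm at most $17\sqrt\eta$. Now $|\phi_a(p)-1|\le1/3$ and $|\phi_a(q)|\le1/3$, and
\[
(\phi_a(p)-\phi_a(q))\,uv=uv_1-u_1v .
\]
Thus $|uv|\le3|uv_1|+3|u_1v|$ on $\Omega$. By the Cauchy--Schwarz inequality, $\int|uv|\,d|\mu|\le102\sqrt\eta\,\|\mu\|_*$.
\end{proof}

\section{Periodically perforated domains}

In this section we construct the building blocks for Theorem \ref{example}. The holes will have the critical size found by Cioranescu and Murat \cite{CM} in the homogenization of the Dirichlet problem. For an integer $n\ge10$, put
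\[
d=\frac1n,\qquad\rho=\frac d3,\qquad r=r_n=\rho\,e^{-1/(2\rho^2)},\qquad\Gamma_n=\{a\in d\,\Z^2:|a|\le n\},
\]
where $\Z^2$ is regarded as a lattice in $\C$. Let $D_a=D(a,\rho)$ and
\[
E_n=\bigcup_{a\in\Gamma_n}\overline{D(a,r)},\qquad U_n=D(0,1)\setminus\bigcup_{a\in\Gamma_n}\overline{D_a}.
\]
Call a domain $\Omega$ \emph{$n$-admissible} if $D(0,2n)\setminus E_n\subset\Omega\subset\C\setminus E_n$.

\begin{proposition}\label{block}
There are $c>0$ and numbers $\epsilon_n\to0$ such that, for all large $n$ and every $n$-admissible domain $\Omega$,
\[
\|T_{1_{U_n}}\|\ge c\qquad\text{and}\qquad\sup_{z\in\Omega}\int_{U_n}|k_z|^2\,dm\le\epsilon_n .
\]
\end{proposition}

In the rest of this section $\Omega$ is $n$-admissible, and all constants are independent of $n$ and $\Omega$. We begin by filling in the holes. For $f\in A^2$ and $a\in\Gamma_n$, write
\[
f(z)=f_a(z)+\sum_{k\ge1}b_{a,k}(z-a)^{-k},\qquad r<|z-a|<2\rho,
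\]
with $f_a$ holomorphic in $D(a,2\rho)$. Define $f^\sharp$ on $D_a$ by
\[
f^\sharp(z)=f_a(z)+\sum_{k\ge1}b_{a,k}\,\rho^{-2k}(\overline z-\overline a)^k .
\]
Set $f^\sharp=f$ on the rest of $\Omega$, and $f^\sharp=0$ at all remaining points of $\C$. The two formulas agree on $\partial D_a$, so $f^\sharp$ is locally Lipschitz in $D(0,2n)$, and
\begin{equation}\label{res}
\int_{D_a}\db f^\sharp\,dm=\pi b_{a,1}.
\end{equation}

Our test functions will be of the form
\begin{equation}\label{test}
h(z)=\sum_{a\in\Gamma_n}\frac{c_a}{z-a},\qquad\sum_ac_a=0 .
\end{equation}
They are $O(|z|^{-2})$ at infinity, so they belong to $A^2$. Let $H$ be the function on $\C$ obtained from $h$ by replacing the term $c_a/(z-a)$ with $c_a\rho^{-2}(\overline z-\overline a)$ inside each $D_a$. Then $H=h^\sharp$ on $\Omega\cup E_n$, and $H$ is the convolution of $1/(\pi z)$ with $\db H=\rho^{-2}\sum_ac_a1_{D_a}$.

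\begin{lemma}\label{fill}
For $f\in A^2$ and $h$ as in \eqref{test},
\begin{gather}
\|f^\sharp\|_{L^2(\C)}^2\le2\|f\|^2,\qquad\pi\rho^{-2}\sum_a|b_{a,1}|^2\le\|\db f^\sharp\|_{L^2(D(0,2n))}^2\le\|f\|^2,\label{fill1}\\
\langle f,h\rangle=\int_\C f^\sharp\overline H\,dm+\pi\Big(\rho^{-2}-\frac12\Big)\sum_ab_{a,1}\overline{c_a}-\sum_a\int_{D(a,r)}f_a\overline{h_a}\,dm .\label{fill2}
\end{gather}
The last sum has modulus at most $(r/\rho)^2\|f^\sharp\|_{L^2(\C)}\|H\|_{L^2(\C)}$. Moreover,
\begin{equation}\label{fill3}
\|h\|^2\le\|H\|^2_{L^2(\C)}+\pi\rho^{-2}\sum_a|c_a|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=z-a$. The powers $\zeta^k$, $k\in\Z$, are orthogonal on $C_a=\{r<|\zeta|<\rho\}$. By the choice of $r$,
\[
\int_{C_a}|\zeta|^{-2}dm=\pi\rho^{-2},\qquad\int_{C_a}|\zeta|^{-2k}dm=\pi\rho^{2-2k}\,\frac{e^{(k-1)/\rho^2}-1}{k-1}\ge\pi k\rho^{-2k}\quad(k\ge2).
\]
On $D_a$, the functions $\rho^{-2k}\overline\zeta{}^k$ with $k\ge1$ are orthogonal to each other and to holomorphic functions, and they have squared norms $\pi\rho^{2-2k}/(k+1)$. Their $\db$-derivatives are orthogonal, with squared norms $\pi k\rho^{-2k}$. Finally, $\|f_a\|_{L^2(D(a,r))}\le(r/\rho)\|f_a\|_{L^2(D_a)}$. These facts give \eqref{fill1} and the bound for the last sum. They also give
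\[
\int_{C_a}f\overline h\,dm=\int_{C_a}f_a\overline{h_a}\,dm+\pi\rho^{-2}b_{a,1}\overline{c_a},\qquad
\int_{D_a}f^\sharp\overline H\,dm=\int_{D_a}f_a\overline{h_a}\,dm+\frac\pi2b_{a,1}\overline{c_a}.
\]
Subtracting and summing over $a$ proves \eqref{fill2}. Taking $f=h$ proves \eqref{fill3}.
\end{proof}

The logarithm in the next lemma is what makes the Berezin transform small.

\begin{lemma}\label{lower}
Let $z\in\Omega$.
\begin{itemize}
\item[(a)] If $|z|\le n-2$ and $a$ is a point of $\Gamma_n$ nearest to $z$, then $K(z)\ge c\log n$ and $K(z)\ge c\,d^2|z-a|^{-2}$.
\item[(b)] If $|z|\ge2$, then $K(z)\ge c|z|^{-4}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the inequality $K(z)\ge|h(z)|^2/\|h\|^2$ for functions \eqref{test} whose poles lie in a closed disc of radius $1$. For such $h$, the function $\db H$ has integral zero and is supported in a disc of radius $2$. Plancherel's theorem then gives $\|H\|_{L^2(\C)}\le C\|\db H\|_{L^2(\C)}$, so by \eqref{fill3},
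\begin{equation}\label{hnorm}
\|h\|^2\le Cd^{-2}\sum_a|c_a|^2 .
\end{equation}
Below, $\alpha$ runs over the points of $d\,\Z^2$ with $0<|\alpha|\le1$. We will also use that $\Real(1-w)^{-1}\ge1/2$ for $|w|<1$.

(a) Take $c_{a+\alpha}=d^2/\overline\alpha$, and let $s=\sum_\alpha d^2|\alpha|^{-2}\ge c\log n$. Pairing $\alpha$ with $-\alpha$, we get
\[
h(z)=-\sum_\alpha\frac{d^2}{|\alpha|^2}\cdot\frac1{1-(z-a)^2/\alpha^2}.
\]
Since $|z-a|<d$, this shows that $|h(z)|\ge s/2$, while $\|h\|^2\le Cs$ by \eqref{hnorm}. The first bound follows. For the second, take $h(w)=(w-a)^{-1}-(w-a-d)^{-1}$. Then $|h(z)|\ge(2|z-a|)^{-1}$ and $\|h\|\le C/d$.

(b) Take $c_\alpha=d^2\overline\alpha$. Then $\|h\|\le C$, and
\[
|h(z)|=\frac1{|z|^2}\Big|\sum_\alpha\frac{d^2|\alpha|^2}{1-\alpha^2/z^2}\Big|\ge\frac c{|z|^2}. \qedhere
\]
\end{proof}

Now fix $M\ge1$ and $\psi\in C_c^\infty(D(0,M))$, and let $n\ge M+4$. Let $J_a$ be the square of side $d$ centered at $a$, with sides parallel to the axes. Define $h_\psi$ and $H_\psi$ as in \eqref{test}, with
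\[
c_a=\frac1\pi\int_{J_a}\db\psi\,dm .
\]
These coefficients sum to zero, are $O(d^2)$, and vanish for $|a|>M+1$. From here on the constants may depend on $\psi$ and $M$.

\begin{lemma}\label{recover}
We have $\|h_\psi\|\le C$. As $n\to\infty$, $H_\psi\to\psi$ in $L^2(\C)$ and
\[
\sup_{z\in\Omega}|\langle h_\psi,k_z\rangle|\le C(\log n)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The function $\db(H_\psi-\psi)$ is bounded uniformly in $n$ and has integral zero on each $J_a$. Convolving it with $1/(\pi z)$ one square at a time, we obtain
\begin{equation}\label{err}
|H_\psi(z)-\psi(z)|\le C\sum_{|a|\le M+1}\frac{d^3}{(d+|z-a|)^2}\le C\,\frac{d\log n}{1+|z|^2}.
\end{equation}
This proves the convergence in $L^2(\C)$, and \eqref{fill3} then gives $\|h_\psi\|\le C$.

Recall that $|\langle h_\psi,k_z\rangle|=|h_\psi(z)|/\sqrt{K(z)}$. If $|z|\le M+2$ and $a$ is a nearest lattice point, then
\[
|h_\psi(z)|\le|H_\psi(z)|+\frac{|c_a|}{|z-a|}\le C+\frac{Cd^2}{|z-a|}.
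\]
By Lemma \ref{lower}(a), the quotient is at most $C(\log n)^{-1/2}+Cd$. If $|z|>M+2$, then $h_\psi(z)=H_\psi(z)$ and $\psi(z)=0$. By \eqref{err} and Lemma \ref{lower}(b), the quotient is then at most $Cd\log n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Take a nonzero $\psi\in C_c^\infty(D(0,1))$. On $U_n$ we have $h_\psi=H_\psi$, so
\[
\langle T_{1_{U_n}}h_\psi,h_\psi\rangle=\int_{U_n}|H_\psi|^2dm\longrightarrow\Big(1-\frac\pi9\Big)\int_\C|\psi|^2dm>0 .
\]
Since $\|h_\psi\|\le C$, the first assertion follows.

Suppose that the second assertion fails. Then along a sequence $n\to\infty$ there are $n$-admissible domains and normalized kernels $f_n$ of these domains with $\int_{U_n}|f_n|^2dm\ge\epsilon>0$. Let $F_n=f_n^\sharp$. By \eqref{fill1} and the interior estimate for $\db$, the functions $F_n$ are bounded in $L^2(\C)$ and, for large $n$, in $W^{1,2}$ of any fixed disc. After passing to a subsequence, $F_n\to F$ weakly in $L^2(\C)$ and in $W^{1,2}_{\mathrm{loc}}$, and strongly in $L^2_{\mathrm{loc}}$.

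Let $\psi\in C_c^\infty(\C)$ be arbitrary, and apply \eqref{fill2} to $f_n$ and $h_\psi$. By Lemma \ref{recover}, the left side tends to $0$ and the first term on the right tends to $\int F\overline\psi\,dm$. The last sum tends to $0$, and $\sum_ab_{a,1}\overline{c_a}=O(d^2)$ by \eqref{fill1}. By \eqref{res},
\[
\pi\rho^{-2}\sum_ab_{a,1}\overline{c_a}=\frac9\pi\sum_a\Big(\int_{J_a}\db F_n\,dm\Big)\overline{\Big(\frac1{d^2}\int_{J_a}\db\psi\,dm\Big)}=\frac9\pi\int\db F_n\,\overline{\db\psi}\,dm+O(d).
\]
In the limit we obtain
\[
\int F\overline\psi\,dm+\frac9\pi\int\db F\,\overline{\db\psi}\,dm=0 .
\]
Thus $F=\frac9{4\pi}\Delta F$ in the sense of distributions. As $F\in L^2(\C)$, the Fourier transform shows that $F=0$. But $F_n=f_n$ on $U_n\subset D(0,1)$, so $\int_{U_n}|f_n|^2dm\to0$, which is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{example}}

To finish the proof of Theorem \ref{main}, we add up the finite rank operators supplied by Proposition \ref{pair}. A similar summation of almost orthogonal blocks, with mollified symbols, is used in \cite{L}.

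\begin{theorem}\label{nec}
Suppose that $k_z\to0$ weakly as $z\to\bd$ and that $\Omega$ is not uniformly perfect. Then there are real Carleson symbols $\varphi,\psi\in C^\infty(\Omega)$ such that the Berezin transform of $T_\varphi T_\psi$ vanishes at the boundary, while
\[
\|T_\varphi T_\psi-T_\sigma-X\|\ge1
\]
for every Carleson symbol $\sigma$ and every compact operator $X$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{pair} with $\epsilon=2^{-n}$ to get $a_n,p_n,q_n,u_n,v_n$, and write $e_n=k_{a_n}$. The function $\delta^2K$ is continuous and positive, so $a_n\to\bd$ and $e_n\to0$ weakly. Since $|\langle k_{p_n},e_n\rangle|=1/\sqrt2$ and $z\mapsto k_z$ is norm continuous, we must have $p_n\to\bd$. Likewise $q_n\to\bd$. Hence $u_n,v_n\to0$ weakly. Passing to a subsequence, we may assume that
\begin{equation}\label{orth}
|\langle x,y\rangle|\le4^{-n}\quad\text{for }x\in\{e_j,u_j,v_j\},\ y\in\{e_n,u_n,v_n\},\ j<n .
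\end{equation}
The Gram matrices of $(e_n)$, $(u_n)$ and $(v_n)$ are then bounded, so these are Bessel sequences. The same follows for $(k_{p_n})$ and $(k_{q_n})$. Therefore
\[
\mu=\sum_n\Big(\frac{2\varepsilon_{p_n}}{K(p_n)}-\frac{\varepsilon_{a_n}}{K(a_n)}\Big),\qquad\nu=\sum_n\Big(\frac{2\varepsilon_{q_n}}{K(q_n)}-\frac{\varepsilon_{a_n}}{K(a_n)}\Big)
\]
are real Carleson symbols. In the strong operator topology, $T_\mu=\sum X_n$ and $T_\nu=\sum Y_n$, where
\[
X_n=u_n\otimes e_n+(e_n+u_n)\otimes u_n,\qquad Y_n=e_n\otimes v_n+v_n\otimes(e_n+v_n).
\]
Since $u_n,v_n\perp e_n$, we have
\[
X_nY_n=u_n\otimes v_n+\langle v_n,u_n\rangle\,(e_n+u_n)\otimes(e_n+v_n).
\]
Proposition \ref{pair}(c), applied to area measure, gives $|\langle v_n,u_n\rangle|\le2^{-n}$. By \eqref{orth}, $\sum_{j\ne n}\|X_jY_n\|<\infty$. It follows that $T_\mu T_\nu$ is a compact perturbation of the bounded operator
\[
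W=\sum_nu_n\otimes v_n .
\]

Next we smooth the symbols. If $\theta\ge0$ is smooth and compactly supported in $\Omega$, then $T_\theta=\int\theta(w)K_w\otimes K_w\,dm(w)$. So for $z\in\{a_n,p_n,q_n\}$ we can choose such a $\theta$, supported in a small disc inside $D(z,\delta(z)/2)$, with $\|T_\theta-k_z\otimes k_z\|\le2^{-n}$. Replace each measure $\varepsilon_z/K(z)$ in $\mu$ and $\nu$ by the corresponding $\theta$. The resulting sums are locally finite, and they define real smooth Carleson symbols $\varphi$ and $\psi$. The operators $T_\varphi-T_\mu$ and $T_\psi-T_\nu$ are compact, and hence so is $T_\varphi T_\psi-W$.

We have $\widetilde W(z)=\sum_n\langle k_z,v_n\rangle\langle u_n,k_z\rangle$. Proposition \ref{pair}(c), applied to $\varepsilon_z/K(z)$, bounds the $n$th term by $2^{-n}$. Each term tends to $0$ as $z\to\bd$, so $\widetilde W$ vanishes at the boundary. The Berezin transform of a compact operator also vanishes there, and the first assertion follows.

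Finally, $\langle Wv_n,u_n\rangle\to1$ by \eqref{orth}. On the other hand, $|\langle T_\sigma v_n,u_n\rangle|\le2^{-n}\|\sigma\|_*$, and $\langle Xv_n,u_n\rangle\to0$ for every compact $X$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Lemma \ref{weak} and Theorem \ref{suff}(a) give (e). By Theorem \ref{suff}(b), an operator in $\T$ whose Berezin transform vanishes at the boundary is compact. Conversely, the Berezin transform of a compact operator vanishes at the boundary by Lemma \ref{weak}. To see that all compact operators lie in $\T$, note that a trace class operator that annihilates every $T_{\varepsilon_z}=K_z\otimes K_z$ has zero Berezin transform, and so is zero by polarization. By the Hahn--Banach theorem, the span of the $T_{\varepsilon_z}$ is dense in the compact operators. Thus (b) holds.

It is clear that (b) implies (c) and that (e) implies (d). Theorem \ref{nec} shows that (d) implies (a).

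Now assume (c), and take a nonzero $\theta\ge0$ in $C_c^\infty(\Omega)$. The operator $T_\theta$ is compact, positive and injective, so it has dense range. Applying (c) to $T_\theta^2$ gives $\|T_\theta k_z\|\to0$, and therefore $k_z\to0$ weakly as $z\to\bd$. If $\Omega$ were not uniformly perfect, Theorem \ref{nec} with $\sigma=0$ would contradict (c). So (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
With $\epsilon_n$ as in Proposition \ref{block}, choose large integers $n_j$ such that $\sum_j\epsilon_{n_j}<\infty$, and put $\kappa_j=r_{n_j}/(2n_j)$. Choose $s_j>0$ so small that $s_1\le1/4$, $s_{j+1}\le s_j/4$, and $\omega(t)\ge1+3/\kappa_j$ for $t\le6s_j$. The maps
\[
\ell_j(z)=1-2s_j+\frac{s_jz}{2n_j}
\]
send the discs $D(0,2n_j)$ onto disjoint discs in $\D$. Define
\[
\Omega=\D\setminus\bigcup_j\ell_j(E_{n_j}),\qquad V_j=\ell_j(U_{n_j}),\qquad U=\bigcup_jV_j .
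\]

(a) Let $\{r<|z-z_0|<R\}$ be a separating annulus. Then $D(z_0,R)\subset\D$, and $\overline{D(z_0,r)}$ contains one of the discs that make up some $\ell_j(E_{n_j})$. Hence $r\ge\kappa_js_j$ and $R\le1-|z_0|\le r+3s_j$, so that $R/r\le1+3/\kappa_j$. If $R/r>2$, then $R\le6s_j$. In either case $R/r\le\omega(R)$.

(b) For each $\zeta\in\bd$ there is a function $\phi$, holomorphic near $\overline\Omega$, with $\phi(\zeta)=1$ and $|\phi|<1$ on $\Omega$. We can take $\phi(z)=\frac12(1+\overline\zeta z)$ if $|\zeta|=1$, and $\phi(z)=\frac12\big(1+\frac{\zeta-a}{z-a}\big)$ if $\zeta$ lies on the boundary of a removed disc with center $a$. Let $g$ be a weak limit of $k_z$ along a sequence $z\to\zeta$. Since $T_{\overline\phi}k_z=\overline{\phi(z)}k_z$, we have $T_{\overline\phi}g=g$. Thus $\int\Real(1-\phi)|g|^2dm=0$, and $g=0$.

(c) The domain $\ell_j^{-1}(\Omega)$ is $n_j$-admissible. By Proposition \ref{block} and affine invariance,
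\begin{equation}\label{Vj}
\|T_{1_{V_j}}\|\ge c,\qquad\sup_{z\in\Omega}\int_{V_j}|k_z|^2dm\le\epsilon_{n_j}.
\end{equation}
Each $V_j$ is relatively compact in $\Omega$, so $\int_{V_j}|k_z|^2dm\to0$ as $z\to\bd$ by (b). Summing over $j$ shows that the Berezin transform of $T_{1_U}$ vanishes at the boundary. If $T_{1_U}$ were compact, then $1_UP$ would be compact. The projections $1_{V_j}$ tend to $0$ strongly, so we would have $\|T_{1_{V_j}}\|=\|1_{V_j}1_UP\|^2\to0$, contrary to \eqref{Vj}.
\end{proof}

\section{Further consequences and open problems}

Since $0\le T_{1_U}\le I$, we have $\|T_{1_U}k_z\|^2\le\langle T_{1_U}k_z,k_z\rangle$ in Theorem \ref{example}. So even the condition $\|Ak_z\|\to0$ does not force compactness on this domain. The kernel test for Carleson measures, which holds under bounded intrinsic geometry (see \cite{COT}), fails as well.

\begin{theorem}
On the domain constructed for Theorem \ref{example} there is a positive measure $\mu$ such that $\int|k_z|^2d\mu$ is bounded and tends to $0$ as $z\to\bd$, but $\|\mu\|_*=\infty$.
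\end{theorem}

\begin{proof}
Choose $t_j\to\infty$ with $\sum_jt_j\epsilon_{n_j}<\infty$, let $d\mu=\sum_jt_j1_{V_j}\,dm$, and use \eqref{Vj}.
\end{proof}

We conclude with some open problems. The most immediate one is to describe the plane domains on which the Berezin transform detects compactness in $\T_b$, or for single Toeplitz operators with bounded symbols. By Theorems \ref{main} and \ref{example}, uniform perfectness is sufficient, and no condition $R/r\le\omega(R)$ with $\omega(t)\to\infty$ can replace it. We expect that it is not necessary for these two questions, and that the answer depends on the mutual position of the long annuli as well as on their size.

Our arguments are confined to the Hilbert space $A^2$. It would be of interest to find the corresponding result for $A^p(\Omega)$, for those $p$ for which $P$ is bounded on $L^p$.

Finally, planarity enters through the Euclidean grids of Lemma \ref{partition} and the multipliers $z/(z-a)$ of Section 4. We do not know what should replace uniform perfectness for square integrable holomorphic $1$-forms on a Riemann surface of infinite genus.

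\end{document}
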